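\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ordiam}{\overrightarrow{\operatorname{diam}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oD}{\vec{D}}

\title{On the oriented diameter of graphs with given minimum degree\\ and forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s, Pach, Pollack and Tuza [\textit{J. Combin. Theory Ser. B, 47 (1989), 73--79}] studied the largest diameter of an $n$-vertex graph with minimum degree $\delta$, both in general and when a subgraph is forbidden. With nothing forbidden, Cochran and Wang conjectured that their bound also holds for the oriented diameter of bridgeless graphs, up to an additive constant. This was recently proved by Ai, Chen and Feng. We prove a general principle behind this result. For $\delta\ge 11$, the largest oriented diameter and the largest diameter differ by at most an absolute constant among $K_{k+1}$-free graphs, among $k$-colorable graphs, and in every class that is defined by forbidding $2$-connected subgraphs and is closed under duplicating vertices. For an arbitrary finite family of forbidden $2$-connected subgraphs and fixed $\delta\ge3$, the largest oriented diameter lies, up to an additive constant, between the largest diameters for minimum degrees $\delta$ and $\delta-1$. We also obtain the sharp bound $\frac{2n}{\delta}+O(1)$ for triangle-free graphs and, for $\delta\ge6$, a bound for graphs of given girth that is sharp whenever a Moore graph exists.
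\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, except that contraction may create parallel edges, which we keep (loops are deleted). We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. In a graph or digraph $G$, the length of a shortest (directed) path from $u$ to $v$ is denoted by $d_G(u,v)$, and $\diam(G)$ is the largest of these distances. For a vertex set or subgraph $S$ of a graph, $N^r[S]$ is the set of vertices within distance $r$ of $S$, and $N[S]=N^1[S]$. We call a graph \textit{bridgeless} if it is connected and remains so after the deletion of any edge. By a theorem of Robbins~\cite{Robbins}, these are exactly the graphs that have a \textit{strong} orientation, that is, one of finite diameter. The least diameter of such an orientation is the \textit{oriented diameter} $\ordiam(G)$.

Orienting a graph can increase its diameter considerably. Chv\'atal and Thomassen~\cite{CT} showed that the largest oriented diameter of a bridgeless graph of diameter $d$ is quadratic in $d$, and it is now known to be $(\frac12+o(1))d^2$~\cite{ACFLLRWZ}. The picture is different for bounds in terms of the order $n$ and the minimum degree $\delta$. Erd\H{o}s, Pach, Pollack and Tuza~\cite{EPPT} proved that $\diam(G)\le\frac{3n}{\delta+1}-1$. Bau and Dankelmann~\cite{BD} proved that $\ordiam(G)\le\frac{11n}{\delta+1}+9$ and asked for the best coefficient. After improvements in~\cite{Surmacs,Cochran}, Cochran and Wang~\cite{CW} obtained the bound $(3+\epsilon)\frac{n}{\delta-2}+C(\epsilon)$. They conjectured the following statement, with an unspecified constant, and Ai, Chen and Feng proved it.

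\begin{theorem}\label{thm:ACF}\cite{ACF}
If $G$ is a bridgeless graph with $n$ vertices and minimum degree $\delta$, then $\ordiam(G)\le\frac{3n}{\delta+1}+10^{17}$.
\end{theorem}

Much of~\cite{EPPT}, and of the work that followed it, concerns forbidden subgraphs. The diameter bound drops to $\frac{2n}{\delta}+O(1)$ for triangle-free graphs and to about $\frac{5n}{\delta^2}$ for $C_4$-free graphs~\cite{EPPT}. The problem for $K_{k+1}$-free graphs has turned out to be much harder: both the conjecture made in~\cite{EPPT} and its amended form are false~\cite{CSS,CJ,CC}. On the oriented side, the only result of this kind that we know of is a bound of Cochran~\cite{Cochran} for graphs of given girth, which is at least twice the corresponding diameter bound.

In this paper, we reduce the oriented problems to the undirected ones, without needing to know the answers to the latter. Let $\cF$ be a family of $2$-connected graphs. A graph is \textit{$\cF$-free} if none of its subgraphs is isomorphic to a member of $\cF$. Among $\cF$-free graphs with at most $n$ vertices and minimum degree at least $\delta$, let
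\begin{align*}
D_\cF(n,\delta)&=\max\{\diam(G): G \text{ is connected}\},\\
\oD_\cF(n,\delta)&=\max\{\ordiam(G): G \text{ is bridgeless}\},
\end{align*}
where an empty maximum is $0$. A \textit{twin} of a vertex $v$ is a new vertex with the same neighbors as $v$, not adjacent to $v$. We say that $\cF$ is \textit{twin-closed} if adding a twin to an $\cF$-free graph always gives an $\cF$-free graph. Twin-closed families define, for example, the classes of all graphs, of $K_{k+1}$-free graphs and of $k$-colorable graphs ($k\ge2$), and of graphs with no odd cycle below a given length.

\begin{theorem}\label{thm:twin}
There is an absolute constant $C$ such that for every twin-closed family $\cF$ of $2$-connected graphs, every $\delta\ge 11$ and every $n$,
\[ \bigl|\oD_\cF(n,\delta)-D_\cF(n,\delta)\bigr|\le C. \]
\end{theorem}

For general families, orienting costs at most one unit of minimum degree.

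\begin{theorem}\label{thm:general}
For every finite family $\cF$ of $2$-connected graphs and every $\delta\ge3$, there is a constant $C=C(\cF,\delta)$ such that for every $n$,
\[ D_\cF(n,\delta)-C\;\le\;\oD_\cF(n,\delta)\;\le\; D_\cF(n,\delta-1)+C. \]
\end{theorem}

Thus every diameter bound and every construction in these classes has an oriented counterpart. For example, Theorem~\ref{thm:twin} and the bounds of~\cite{CSmS,CDS} show that for $\delta\ge11$, the oriented diameter is at most $\frac{7n}{3\delta}+O(1)$ for $3$-colorable graphs and at most $\frac{5n}{2\delta}+O(1)$ for $4$-colorable graphs. By the constructions in~\cite{CSS,EPPT}, neither coefficient can be lowered. Likewise, Theorem~\ref{thm:general} and the results of~\cite{EPPT} give $\oD_{\{C_4\}}(n,\delta)=(5+o(1))\frac{n}{\delta^2}$ as $\delta\to\infty$, for $n$ large in terms of $\delta$.

Our method also gives an explicit bound in terms of the girth. For $g\ge3$ and $r=\lfloor\frac{g-1}{2}\rfloor$, let
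\[ M(\delta,g)=(g-2r)(\delta-1)^r+2\sum_{i=0}^{r-1}(\delta-1)^i \]
be the Moore bound, so that $M(\delta,3)=\delta+1$, $M(\delta,4)=2\delta$ and $M(\delta,5)=\delta^2+1$. Cochran~\cite{Cochran} proved the bound $(2g+\epsilon)\frac{n}{h(\delta,g)}+O(1)$, for a polynomial $h(\delta,g)\le M(\delta,g)$, and asked whether it can be improved.

\begin{theorem}\label{thm:girth}
Let $g\ge3$ and $\delta\ge2$, where $g\le4$ or $\delta\ge6$. Every bridgeless $n$-vertex graph $G$ with girth at least $g$ and minimum degree at least $\delta$ satisfies
\[ \ordiam(G)\le \frac{g\,n}{M(\delta,g)}+C, \]
where $C$ depends only on $g$. In particular, $\ordiam(G)\le\frac{2n}{\delta}+O(1)$ if $G$ is triangle-free.
\end{theorem}

The case $g=3$ is Theorem~\ref{thm:ACF}, apart from the value of the constant, so we also get a short new proof of that theorem.

As in~\cite{CW}, we grow a strongly oriented subgraph by pairs of paths and charge its diameter to the new vertices near those paths. We also take from~\cite{CW} the observation that the two paths are either joined by short cuts or can be charged separately. Pairs of edge-disjoint paths of least total length, and their flow potentials, were used for this problem in~\cite{ACF}. Each step of such a construction loses an additive constant. In~\cite{ACF} these losses are recovered by describing the extremal configurations and removing them in advance. No such description is available to us. We instead choose the paths in a particular order and reverse them at random, so that every shortest directed path saves a large constant in a fixed proportion of the steps. The second new ingredient is Lemma~\ref{lem:local}, which turns a global diameter bound into a local one with no loss.

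The cases $\delta=2$ and $\cF\in\{\emptyset,\{K_3\}\}$ suggest the following question, which we leave open.

\begin{question}
Does Theorem~\ref{thm:twin} hold for all $\delta\ge2$?
\end{question}

We end this section by showing that Theorem~\ref{thm:girth} is tight, up to the constant, whenever there is a $\delta$-regular graph of girth $g$ and order $M(\delta,g)$. Such graphs exist for all $\delta$ if $g\in\{3,4\}$, and for $g\in\{6,8,12\}$ if $\delta-1$ is a prime power. Take $k\ge2$ copies of one, delete an edge $u_iv_i$ from the $i$th copy, and add the edges $v_iu_{i+1}$, with indices modulo $k$. The resulting graph is bridgeless and $\delta$-regular, and has girth at least $g$. Any two new edges form a cut, so a strong orientation directs all of them the same way around the ring. The distance from the head of a new edge to its tail is then at least $kg-1=\frac{gn}{M(\delta,g)}-1$.

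\section{Main Lemma}

Fix an integer $R\ge1$. In this section, $O(1)$ denotes a quantity bounded in terms of $R$ alone. We write $[a,b]$ for the set of integers from $a$ to $b$.

Let $f$ be an integer-valued function on the vertices of a graph. We call $f(v)$ the \textit{level} of $v$, and $|f(u)-f(v)|$ the \textit{stretch} of an edge $uv$. An edge is \textit{long} if its stretch is at least $2$, and it \textit{skips} the integers strictly between the levels of its ends. We say that $f$ is \textit{tame} if the open real intervals between the end levels of the long edges are pairwise disjoint.

A \textit{strip} in a graph $G$ consists of edges $e_1,\dots,e_k$, whose set of ends we denote by $S$, and a tame function $f$ on the induced subgraph $G[N^R[S]]$, with values in $[0,k]$, such that
\begin{itemize}
\item $e_j$ joins a vertex of level $j-1$ to a vertex of level $j$, and
\item $e_j$ and $e_{j+1}$ have a common end whenever $j$ is skipped.
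\end{itemize}
The \textit{weight} of the strip is $k-\kappa/2$, where $\kappa$ is the number of skipped integers. We call $G$ \textit{$(\lambda,R)$-thick} if every strip has weight at most $\lambda|N^R[S]|$. For example, a shortest path is a strip with no long edges. So thickness is a local form of the inequality $\diam(G)\le\lambda|G|$ that also allows for long edges.

\begin{lemma}\label{lem:main}
For every $R\ge1$ there are constants $C$ and $L$ such that, for every $\lambda>0$, every bridgeless $(\lambda,R)$-thick graph $G$ has a strongly oriented subgraph $H$ with
\begin{enumerate}[(a)]
\item $\diam(H)\le\lambda|G|+C$;
\item $d_G(v,H)\le L$ for all $v\in V(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The first three claims concern a single pair of paths. Either let $G'=G$ and let $s,t$ be distinct vertices, or let $G'$ be obtained from $G$ by contracting two disjoint connected subgraphs to vertices $s$ and $t$. As $G'$ is bridgeless, it has two edge-disjoint $s$--$t$ paths. Choose such paths $P,Q$ with $\|P\|+\|Q\|$ minimum.

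\begin{claim}\label{cl:potential}
There are an integer $h$ and a tame function $\pi\colon V(G')\to[0,h]$ with $\pi(s)=0$ and $\pi(t)=h$, such that $\pi$ strictly increases along $P$ and along $Q$, and every long edge lies on $P$ or $Q$. Moreover, any two edge-disjoint paths from $s$ to vertices $u$ and $u'$ have total length at least
\begin{equation}\label{eq:dual}
\|P\|+\|Q\|-(h-\pi(u))-(h-\pi(u')).
\end{equation}
\end{claim}

\begin{proof}
Replace each edge by two opposite arcs of unit cost and capacity. Then $P\cup Q$ is a minimum-cost flow of value $2$, so its residual network has no negative cycle. Hence there is an integer function $\pi$ that increases along each residual arc by at most the cost of that arc (see~\cite[Chapter~9]{AMO} and~\cite[Lemma~2.2]{ACF}). This means that $\pi$ strictly increases along $P$ and $Q$, and that no other edge is long. By translating and truncating, we may assume that $\pi(s)=0$ and that all levels lie in $[0,h]$, where $h=\pi(t)$.

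Choose such a function with $h$ minimum. If it is not tame, then for some $j$ the edge of $P$ and the edge of $Q$ that cross $j+\frac12$ are both long. Lowering all levels above $j$ by one then preserves the stated properties, a contradiction.

Let $\kappa$ be the number of skipped levels. Summing stretches along two edge-disjoint paths from $s$ to $u$ and $u'$ shows that their total length is at least $\pi(u)+\pi(u')-\kappa$. Since $\|P\|+\|Q\|=2h-\kappa$, this is~\eqref{eq:dual}.
\end{proof}

A \textit{rung} is either a common vertex of $P$ and $Q$, viewed as a trivial path, or a path of length at most $2R$ from $V(P)\setminus V(Q)$ to $V(Q)\setminus V(P)$ with no inner vertex on $P\cup Q$. Every path of length at most $2R$ from $P$ to $Q$ contains a rung. A rung uses no edge of $P\cup Q$, so its levels form an interval of at most $2R+1$ integers. Choose a maximal family of rungs that contains $s$ and $t$ and has pairwise disjoint level intervals. List it in increasing order as $\sigma_0=s,\sigma_1,\dots,\sigma_q=t$.

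For $i\in[1,q]$, let $P_i$ and $Q_i$ be the subpaths of $P$ and $Q$ between $\sigma_{i-1}$ and $\sigma_i$. The closed trail formed by $P_i,\sigma_i,Q_i,\sigma_{i-1}$ is \textit{cell $i$}. Its \textit{sides} are $P_i$ and $Q_i$, and its \textit{size} is $\ell_i=\|P_i\|+\|Q_i\|$. By tameness, each half-integer between the level intervals of $\sigma_{i-1}$ and $\sigma_i$ is crossed by an edge of $P_i\cup Q_i$ of stretch $1$. Consequently,
\begin{equation}\label{eq:stretch}
\text{every edge of cell $i$ has stretch at most $\ell_i+4R$.}
\end{equation}

For $0\le a<q$, the union of cells $a+1,\dots,q$ is the \textit{ladder above $\sigma_a$}. Let $A\subseteq[a+1,q]$ index its $40$ largest cells (all of them if there are fewer), and let $\bar A=[a+1,q]\setminus A$. The \textit{budget} of the ladder is
\[ W=\sum_{i\in A}\ell_i+\frac12\sum_{i\in\bar A}\ell_i. \]
The next claim bounds the budget by the number of nearby vertices. Call a vertex set $S$ \textit{interior} if its distance in $G'$ from $\{s,t\}$ exceeds $2R$. For such a set, $N^R[S]$ and the subgraph it induces are the same in $G'$ as in $G$.

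\begin{claim}\label{cl:volume}
\begin{enumerate}[(i)]
\item For every $i\in[1,q]$ and $F\subseteq E(P_i\cup Q_i)$, there is an interior set $S$ of ends of edges of $F$ with $|F|\le\lambda|N^R[S]|+O(1)$.
\item For every ladder, there is an interior set $S$ of vertices on the sides of its cells with $W\le\lambda|N^R[S]|+O(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
For (i), put $a=0$ and $A=\{i\}$. For (ii), take $a$ and $A$ from the ladder. \textit{Mark} the levels $0$ and $h$, the levels of $\sigma_a$, and the levels of $\sigma_{i-1}$ and $\sigma_i$ for $i\in A$. Also mark both end levels of every long edge that skips one of these. By tameness, the levels added in this way are not skipped, and $O(1)$ levels are marked in all. A \textit{gap} is a maximal interval of unmarked levels.

Let $\Gamma$ be the graph on $[0,h]$ that joins consecutive integers and joins the end levels of each long edge. It has maximum degree at most $4$, and $d_\Gamma(\pi(u),\pi(v))\le d_{G'}(u,v)$ for all $u,v$. The gaps are the components left when the marked levels are deleted from $\Gamma$. Call a level, and every vertex of that level, \textit{safe} if its distance in $\Gamma$ from the marked levels exceeds $2R$. All but $O(1)$ levels are safe. A path of length at most $2R$ starting at a safe vertex has all its levels in one gap. In particular, sets of safe vertices are interior, and safe vertices in different gaps have disjoint $R$-neighborhoods.

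Let $i\in A$. A safe vertex of $P_i$ lies in a gap strictly between the levels of $\sigma_{i-1}$ and $\sigma_i$. By the maximality of our family, no rung has all its levels in this gap. So the vertex is at distance more than $2R$ from $Q$. The same holds with $P$ and $Q$ exchanged.

Let $F_P$ be any set of edges of $P_i$ with both ends safe, and let $S_P$ be their set of ends. Let $f(v)$ be the number of edges of $F_P$ whose upper end has level at most $\pi(v)$. Every edge outside $Q$ has stretch at most $1$ under $f$, and $N^R[S_P]$ avoids $Q$. Thus $F_P$ and $f$ form a strip with no long edge, and $|F_P|\le\lambda|N^R[S_P]|$. The same applies to $Q_i$, and the two neighborhoods are disjoint. As only $O(1)$ edges of $P\cup Q$ have an unsafe end, this proves (i). It also accounts for the term $\sum_{i\in A}\ell_i$ in (ii).

For the other term, consider the gaps that lie above $\sigma_a$ and do not lie between $\sigma_{i-1}$ and $\sigma_i$ for any $i\in A$. Let $J$ be the set of all $j$ such that $j-1$ and $j$ are safe levels in one of these gaps. By tameness, for each $j\in J$ we can choose an edge $e_j$ of $P\cup Q$ from level $j-1$ to level $j$. Let $S_J$ be the set of their ends, and put $f(v)=|\{j\in J: j\le\pi(v)\}|$. Then $f$ is tame.

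We check the second condition for a strip. A long edge inside $N^R[S_J]$ has unmarked end levels, so its whole interval of levels lies in one gap. The levels it skips have degree $2$ in $\Gamma$. Hence the safe levels in this interval are consecutive. Each skipped level contains just one vertex of $P\cup Q$, so the edges $e_j$ within this interval form a path, as required.

So $(e_j)_{j\in J}$ and $f$ form a strip. For $e\in E(P\cup Q)$, let $m_e$ be the number of $j\in J$ such that $e$ crosses $j-\frac12$. Since $\sum_e m_e=2|J|$, the weight of the strip is at least
\[ |J|-\frac12\sum_{e:\,m_e\ge1}(m_e-1)=\frac12\,|\{e: m_e\ge1\}|\ge\frac12\sum_{i\in\bar A}\ell_i-O(1). \]
The set $N^R[S_J]$ is disjoint from the neighborhoods used for the cells in $A$, and those are disjoint from each other. Adding the inequalities given by thickness proves (ii).
\end{proof}

\begin{claim}\label{cl:orient}
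Every ladder has two strong orientations such that, for all its vertices $x$ and $y$:
\begin{enumerate}[(i)]
\item $d(x,y)\le W+O(1)$ in both;
\item $d(x,y)\le W-\frac12\max_{i>a}\ell_i+O(1)$ in at least one;
\item if $p\ge1$ and neither $x$ nor $y$ lies on one of the last $p+1$ cells, then $d(x,y)\le W-p+O(1)$ in both.
\end{enumerate}
\end{claim}

\begin{proof}
Let $b=\max_{i\in\bar A}\ell_i$, with $b=0$ if $\bar A=\emptyset$. We name the two sides of each cell $X_i$ and $Y_i$. If $b=0$, we do so arbitrarily. Otherwise, we arrange that $\|X_i\|\ge\|Y_i\|$ for $20$ indices in $A$ and $\|Y_i\|\ge\|X_i\|$ for the other $20$. For $i\in\bar A$, we let $X_i=P_i$ if $i\le z$ and $X_i=Q_i$ if $i>z$, where $z$ is chosen so that
\[ \Bigl|\sum_{i\in\bar A}(\|X_i\|-\|Y_i\|)\Bigr|\le b. \]
Such a $z$ exists because, as $z$ runs from $a$ to $q$, the sum moves to its negative in steps of at most $2b$.

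Direct every $X_i$ upwards and every $Y_i$ downwards. For $a<i<q$, call $\sigma_i$ a \textit{switch} if exactly one of $X_i,X_{i+1}$ is a subpath of $P$. There are at most $81$ switches. Direct each switch from the end of $X_i$ to the start of $X_{i+1}$. It then also leads from the end of $Y_{i+1}$ to the start of $Y_i$. The sides $X_i$ and the switches now form a directed walk $X$, and the sides $Y_i$ and the switches form a directed walk $Y$. Direct $\sigma_a$ from $Y$ to $X$. Then $X$, $Y$ and $\sigma_a$ form a closed directed walk $\Omega$ of length $\sum_{i>a}\ell_i+O(1)$. Direct each remaining rung $\sigma_i$ from $X$ to $Y$ if $i$ is odd, and from $Y$ to $X$ if $i$ is even. This is the first orientation. The second is obtained by reversing the edges of $\Omega$ only. It has the same description, with $X,Y$ exchanged and the parities exchanged. Both are strong.

If $x$ is not on $\Omega$, move it forwards along its rung to $\Omega$. Similarly, move $y$ backwards. This costs at most $4R$, and gives the same two vertices of $\Omega$ in both orientations. One of the two directions around $\Omega$ joins them within half the length of $\Omega$, which proves (ii).

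For (i) and (iii), it suffices by symmetry to treat the first orientation. At a cost of $4R$, we may assume that $x$ and $y$ lie on sides of cells $i$ and $i'$. We assume $i\le i'$; otherwise we use $Y$ in place of $X$. At a switch one can pass between $X$ and $Y$ in both directions. So one can pass from $Y$ to $X$ at $\sigma_{i-1}$ or $\sigma_{i-2}$, and from $X$ to $Y$ at $\sigma_i$ or $\sigma_{i+1}$, using only rungs of the ladder. Hence both sides of cell $i$ lie on a closed directed walk $\Omega_i$ within cells $i-1,i,i+1$. There is a directed $x$--$y$ path in $\Omega_i\cup X\cup\Omega_{i'}$ that uses no side of a cell beyond $i'+1$. Therefore, for a set $I$ of at most six indices,
\begin{equation}\label{eq:route}
d(x,y)\le\sum_{j\le i'+1}\|X_j\|+\sum_{j\in I}\|Y_j\|+O(1).
\end{equation}
Extend the first sum to all cells of the ladder. The cells in $\bar A$ then contribute at most $\frac12\sum_{j\in\bar A}\ell_j+\frac b2+6b$. If $b>0$, at least $14$ indices $j\in A\setminus I$ have $\|Y_j\|\ge b/2$. So in all cases the cells in $A$ contribute at most $\sum_{j\in A}\ell_j-7b$. This proves (i). Under the assumption of (iii), the first sum in~\eqref{eq:route} omits at least $p$ sides, each with at least one edge.
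\end{proof}

We now construct bridgeless subgraphs $H_0\subseteq H_1\subseteq\dots\subseteq H_m$ of $G$. Let $B\ge4R$ be an integer, to be chosen in terms of $R$. No $O(1)$ term below depends on $B$. Put
\[ \mu=B+4R,\qquad \rho=B(B+1)+2R,\qquad \gamma=\rho+B\mu+\mu,\qquad L=3\gamma\mu. \]
Let $H_0$ consist of a single vertex $s_0$. For $v\ne s_0$, let $c(v)$ be the least total length of two edge-disjoint $s_0$--$v$ paths in $G$.

Suppose that $H=H_{j-1}$ has been defined. If every vertex is within distance $L$ of $H$, we stop. Otherwise we carry out \textit{round $j$}. Among the vertices at distance more than $L$ from $H$, choose $t_j$ with $c(t_j)$ maximum. The set of candidates shrinks from round to round, so
\begin{equation}\label{eq:monotone}
c(t_1)\ge c(t_2)\ge\cdots.
\end{equation}
Take $P$, $Q$, $\pi$ and the rungs as above for $G'=G$, $s=s_0$ and $t=t_j$; note that $H$ is not contracted here. Let $U=N^{2R}[H]$, and let $a\ge1$ be the largest index such that $P_a\cup Q_a$ meets $U$. We define a subgraph $K$ of $G/H$, and we call the contracted vertex of $G/H$ the \textit{root}.

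\medskip
\noindent{\bf Case 1}: $d_G(\sigma_a,H)\le B$. Then $a<q$, and we let $K$ be the ladder above $\sigma_a$. Its sides avoid $U$, so $K$ is disjoint from $H$.

\medskip
\noindent{\bf Case 2}: $d_G(\sigma_a,H)>B$. Extend $\sigma_a$ in both directions along cell $a$ until each end first reaches $U$. This gives a trail $T$ of length at least $2(B-2R)\ge B$ whose inner vertices avoid $U$. Join its ends by a (possibly trivial) path of length at most $4R$ in $G[U]/H$, and let $K$ be the resulting closed trail. We define its budget to be $\|K\|$, and its two orientations to be the two directions of travel.

\medskip
If $K$ contains the root, let $H_j=H\cup K$. Otherwise, contract $H$ to $s$ and $K$ to $t$, and apply the construction of paths and rungs to this multigraph. Let $K'$ be the ladder above the first rung $s$, and let $H_j=H\cup K\cup K'$. Here edges of contracted graphs are identified with edges of $G$. We call $K$ and $K'$ the \textit{pieces} of the round. Every round adds a vertex, so the process ends with a subgraph $H_m$ satisfying (b).

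In $E_j=H_j/H_{j-1}$, the root is incident with exactly two edges. Their ends in $H_{j-1}$ are the \textit{attachments} of round $j$. A piece is \textit{wide} if it is the closed trail of Case~2 or a ladder with a cell of size greater than $B$. A round is \textit{wide} if it has a wide piece, and \textit{narrow} otherwise.

A narrow round falls under Case~1, so $t_j\in V(H_j)$. In the multigraph used to define $K'$, the vertices $s$ and $t$ are at distance at most $B$, and all edges have stretch at most $\mu$ by~\eqref{eq:stretch}. So $t$ has level at most $B\mu$, and hence
\begin{equation}\label{eq:connector}
\text{in a narrow round, the two $H$--$K$ paths defining $K'$ have length at most $B\mu$.}
\end{equation}

Give each piece one of its two orientations, independently and uniformly at random. We use the following observation to combine distances. Let $Z$ be a strongly oriented subgraph of a multigraph. Let $Z'$ be a strongly oriented subgraph of the multigraph obtained by contracting $Z$, in which the contracted vertex has exactly two edges. Then $Z\cup Z'$ is strong, and
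\begin{equation}\label{eq:lift}
d_{Z\cup Z'}(x,y)\le d_{Z'}(x,y)+d_Z(x',y').
\end{equation}
Here $x'=x$ if $x\in V(Z)$, and otherwise $x'$ is the head of the arc of $Z'$ entering $Z$. Similarly, $y'=y$ if $y\in V(Z)$, and otherwise $y'$ is the tail of the arc leaving $Z$. In $d_{Z'}$, a vertex of $Z$ stands for the contracted vertex. The inequality holds because a shortest path in $Z'$ visits that vertex at most once. In particular, all $E_j$ and $H_j$ are strong.

Let $\nu_j=\lambda\bigl(|N^R[H_j]|-|N^R[H_{j-1}]|\bigr)$, so that $\sum_j\nu_j\le\lambda|G|$.

\begin{claim}\label{cl:round}
There is a constant $C_0>0$, depending only on $R$, such that for all $j$ and all $x,y\in V(H_j)$:
\begin{enumerate}[(i)]
\item $d_{E_j}(x,y)\le\nu_j+C_0$;
\item if round $j$ is wide, then $d_{E_j}(x,y)\le\nu_j+C_0-B/2$ with probability at least $\frac12$;
\item if round $j$ is narrow and $x,y\notin N^\rho[t_j]$, then $d_{E_j}(x,y)\le\nu_j+C_0-B$.
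\end{enumerate}
\end{claim}

\begin{proof}
Write $H=H_{j-1}$. In Case~1, apply Claim~\ref{cl:volume}(ii) to $K$. In Case~2, apply Claim~\ref{cl:volume}(i) to the edges of $T$ that lie on $P_a\cup Q_a$ and have no end in $U$; these are all but $O(1)$ of the edges of $K$. In either case the resulting set $S$ avoids $U$, so $N^R[S]\subseteq N^R[H\cup K]\setminus N^R[H]$. The set given by Claim~\ref{cl:volume}(ii) for $K'$ is interior, so its $R$-neighborhood lies in $N^R[H_j]\setminus N^R[H\cup K]$. Hence the budgets of the pieces sum to at most $\nu_j+O(1)$.

If there are two pieces, then~\eqref{eq:lift} gives $d_{E_j}(x,y)\le d_{K'}(x,y)+d_K(x',y')$, where $x',y'$ do not depend on the orientation of $K$. If there is one, then $E_j=K$. Now (i) follows from Claim~\ref{cl:orient}(i).

For any two vertices of a wide piece, one of its orientations joins them within its budget minus $B/2$, up to $O(1)$. This is Claim~\ref{cl:orient}(ii) for a ladder, and it is clear for a closed trail of length at least $B$. This proves (ii), where we first condition on the orientation of $K'$ if the wide piece is $K$.

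In a narrow round, the last $B+1$ cells of $K$ lie in $N^\rho[t_j]$. By~\eqref{eq:connector}, the vertices at which $K'$ meets $K$ are within distance $B\mu$ of $H$, so they lie outside $N^\rho[t_j]$. Under the assumption of (iii) we therefore have $x',y'\notin N^\rho[t_j]$, and Claim~\ref{cl:orient}(iii) applies with $p=B$.
\end{proof}

The next claim says that one narrow round never continues from the far end of another. It is the reason for our choice of $t_j$.

\begin{claim}\label{cl:tips}
If $i<j$ and rounds $i$ and $j$ are both narrow, then no attachment of round $j$ lies in $N^\rho[t_i]$.
\end{claim}

\begin{proof}
Suppose that one does. Let $P,Q$ be the $s_0$--$t_j$ paths of round $j$. By~\eqref{eq:connector}, some vertex of the piece $K$ of that round is within distance $\rho+B\mu$ of $t_i$. Every cell of $K$ has size at most $B$, so there are vertices $u\in V(P)$ and $u'\in V(Q)$ within distance $\gamma$ of $t_i$.

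Now let $\pi$, $h$ and $\sigma_a$ refer to the $s_0$--$t_i$ paths of round $i$. The ends of $\sigma_a$ are within distance $B+2R$ of $H_{i-1}$, and hence at distance more than $L-B-2R$ from $t_i$. Levels strictly increase along the two paths, so all levels of $\sigma_a$ are less than $h-L+\mu<h-\gamma\mu$. By~\eqref{eq:stretch}, every edge with an end of level at least $h-\gamma\mu$ therefore has stretch at most $\mu$. Following paths of length at most $\gamma$ from $t_i$, we get $\pi(u),\pi(u')\ge h-\gamma\mu$.

By~\eqref{eq:dual}, the paths $s_0Pu$ and $s_0Qu'$ have total length at least $c(t_i)-2\gamma\mu$. Since $t_i\in V(H_{j-1})$, each of $uPt_j$ and $u'Qt_j$ has length more than $L-\gamma$. Thus
\[ c(t_j)>c(t_i)-2\gamma\mu+2(L-\gamma)>c(t_i), \]
contradicting~\eqref{eq:monotone}.
\end{proof}

It remains to prove (a). Fix $B\ge\max\{32C_0,4R\}$. Given $x,y\in V(H_m)$, let $(x_m,y_m)=(x,y)$, and obtain $(x_{j-1},y_{j-1})$ from $(x_j,y_j)$ by the rule in~\eqref{eq:lift}, with $Z=H_{j-1}$ and $Z'=E_j$. Then
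\begin{equation}\label{eq:sum}
d_{H_m}(x,y)\le\sum_{j=1}^m d_{E_j}(x_j,y_j).
\end{equation}
By Claim~\ref{cl:round}(i), this is at most $\lambda|G|+C_0m$, so we may assume that $m\ge1000$. Let $m'$ be the number of wide rounds.

Suppose first that $m'\le m/4$. Each of $x_i,y_i$ is $x$, $y$ or an attachment of a round after round $i$. If round $i$ is narrow and Claim~\ref{cl:round}(iii) does not apply to $(x_i,y_i)$, then by Claim~\ref{cl:tips} the set $N^\rho[t_i]$ contains $x$, $y$ or an attachment of a wide round. For different narrow rounds these sets are disjoint, because $L>2\rho$. So this happens for at most $2m'+2$ narrow rounds, and in every orientation
\[ d_{H_m}(x,y)\le\lambda|G|+C_0m-B(m-3m'-2)\le\lambda|G|+2B. \]

Suppose now that $m'>m/4$. Let $i,i'\in[0,m]$ be the least indices with $x\in V(H_i)$ and $y\in V(H_{i'})$. For $j>i$, the vertex $x_j$ stands for the root of $E_j$. For $j<i$, it is determined by $i$ and the orientations chosen in the rounds after round $j$. The same holds for $y_j$ and $i'$. Hence the terms of~\eqref{eq:sum} with $j\notin\{i,i'\}$ depend on $x$ and $y$ only through $(i,i')$.

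Fix $(i,i')$ and reveal the orientations in the order $m,m-1,\dots,1$. There are $k>m/4-2$ wide rounds other than $i$ and $i'$. By Claim~\ref{cl:round}(ii), each of them saves $B/2$ in~\eqref{eq:sum} with conditional probability at least $\frac12$. By Hoeffding's inequality, the probability that fewer than $k/4$ of them do so is at most $e^{-k/8}$. Since $(m+1)^2e^{-(m/4-2)/8}<1$ for $m\ge1000$, some outcome works for all $(i,i')$ at once. For this outcome and all $x,y$,
\[ d_{H_m}(x,y)\le\lambda|G|+C_0m-\frac B8\Bigl(\frac m4-2\Bigr)\le\lambda|G|+B. \]
So (a) holds for $H_m$ with $C=1000C_0+2B$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:twin}, \ref{thm:general} and~\ref{thm:girth}}

We pass from $H$ to $G$ by the following lemma of Cochran, which is a form of the radius theorem of Chv\'atal and Thomassen~\cite{CT}.

\begin{lemma}\label{lem:extension}\cite{Cochran}
Let $H$ be a strongly oriented subgraph of a bridgeless graph $G$, and let $L\ge2$ be an integer. If every vertex of $G$ is within distance $L$ of $H$, then $\ordiam(G)\le\diam(H)+2L(L+1)$.
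\end{lemma}

Together with Lemma~\ref{lem:main}, it shows that
\begin{equation}\label{eq:thick}
\ordiam(G)\le\lambda|G|+C(R)\quad\text{for every bridgeless $(\lambda,R)$-thick graph $G$.}
\end{equation}
So the upper bounds reduce to verifying thickness. In the next three lemmas, $\cF$ is a finite or twin-closed family of $2$-connected graphs, $d\ge2$, and
\[ \lambda_d=\sup\Bigl\{\frac{\diam(H)+1}{|H|}: H\text{ is connected and $\cF$-free, with minimum degree at least }d\Bigr\}. \]
Such graphs $H$ exist. If $\cF$ is finite, we can take one of large girth. If $\cF$ is twin-closed, we can take $K_{d,d}$, and then $\lambda_d\ge\frac{3}{2d}$. By~\cite{EPPT}, we always have $\lambda_d\le\frac{3}{d+1}$. Note that a graph is $\cF$-free if and only if all its blocks are.

We first show that a piece cut out of a graph can be repaired cheaply. For a vertex set $U$, let $\partial U$ be the set of vertices of $U$ with a neighbor outside $U$.

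\begin{lemma}\label{lem:cut}
There is an integer $\alpha=\alpha(\cF,d)$, equal to $4$ if $\cF$ is twin-closed, with the following property. Let $H$ be $\cF$-free, and let $U$ be a set of vertices of degree at least $d$ in $H$. Then $H[U]$ is a subgraph of an $\cF$-free graph $H'$ of minimum degree at least $d$ such that $|H'|\le|U|+\alpha|N[\partial U]|$ and $d_{H'}(u,v)\ge d_H(u,v)$ for all $u,v\in U$.
\end{lemma}

\begin{proof}
In general, fix an $\cF$-free graph $J$ of minimum degree at least $d$. To each vertex of $\partial U$ in $H[U]$, attach $d$ new copies of $J$, each by a single edge. This works with $\alpha=d|J|$.

Suppose that $\cF$ is twin-closed. Choose $u_1,\dots,u_p\in\partial U$ one at a time, for as long as possible, so that each has at least $d/2$ neighbors that are not neighbors of an earlier one. Let $A$ be the set of all neighbors of $u_1,\dots,u_p$. Then $pd\le2|A|$, and every vertex of $\partial U$ has at least $d/2$ neighbors in $A$. Form $H'$ from $H[U\cup A]$ by adding one twin of each vertex of $A$ and $d$ twins of each $u_i$. The first kind of twins gives the vertices of $\partial U$ degree at least $d$, and the second kind does so for the vertices of $A$. The other vertices of $U$ have lost no neighbors, and a twin has the same degree as its original. Finally, $|H'|\le|U|+4|A|$, and distances do not decrease because $H'$ has a homomorphism to $H$ that fixes $U$.
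\end{proof}

\begin{lemma}\label{lem:linear}
For every $n$, we have $\lambda_dn-6\alpha-3\le D_\cF(n,d)\le\lambda_dn$.
\end{lemma}

\begin{proof}
The upper bound holds by definition. For the lower bound, let $k=\lfloor\lambda_dn\rfloor-6\alpha-2$; we may assume that $k\ge1$. Link many copies of a nearly optimal graph in a row, by bridges between ends of diametral paths. This gives connected $\cF$-free graphs $H$ of minimum degree at least $d$ whose diameter $\Delta$ is arbitrarily large and for which $(\Delta+1)/|H|$ is arbitrarily close to $\lambda_d$.

Let $V_0,\dots,V_\Delta$ be the distance layers from one end of a diametral path, and let $U_i=V_i\cup\dots\cup V_{i+k}$ for $i\in[0,\Delta-k]$. Each vertex lies in at most $k+1$ of the sets $U_i$ and at most six of the sets $N[\partial U_i]$. So for suitable $H$ and $i$,
\[ |U_i|+\alpha|N[\partial U_i]|\le\frac{(k+1+6\alpha)|H|}{\Delta-k+1}\le\frac{k+2+6\alpha}{\lambda_d}\le n. \]
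The graph $H[U_i]$ contains a shortest path of $H$ of length $k$. Hence the graph $H'$ given by Lemma~\ref{lem:cut} has a component of diameter at least $k$.
\end{proof}

The next lemma shows that the diameter bound survives, with no loss, when the degree condition is assumed only near the vertices being counted.

\begin{lemma}\label{lem:local}
There is an integer $R=R(\cF,d)\ge1$, which is an absolute constant if $\cF$ is twin-closed, with the following property. Let $H$ be $\cF$-free, let $f\colon V(H)\to\mathbb{Z}$ have no long edge, and let $S$ be a set of vertices with distinct levels. If all vertices at distance less than $R$ from $S$ have degree at least $d$, then $|S|\le\lambda_d|H|$.
\end{lemma}

\begin{proof}
Let $\eta=1+\frac1{2\alpha}$, and choose $R$ so that $(2j+3)\eta^{1-j/3}\le\lambda_d d/2$ for all $j\ge R$. If $\cF$ is twin-closed, then $\eta=\frac98$ and $\lambda_d d\ge\frac32$, so $R$ can be taken to be absolute.

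Let $Z$ be the set of vertices of degree less than $d$, and put $Z_j=N^j[Z]$. Let $j$ be the least positive multiple of $3$ with $|Z_{j+2}|\le\eta|Z_{j-1}|$; it exists because $H$ is finite. By minimality, $|Z_j|\ge\eta^{j/3-1}|Z_2|$.

Apply Lemma~\ref{lem:cut} to $U=V(H)\setminus Z_j$. Since $N[\partial U]\subseteq Z_{j+2}\setminus Z_{j-1}$, we obtain a graph $H'$ with $|H'|\le|H|-\frac12|Z_j|$. The vertices of $S\cap U$ in a component $J$ of $H'$ have distinct levels, which differ by at most $\diam(J)$. So there are at most $\diam(J)+1\le\lambda_d|J|$ of them. Summing over the components gives
\[ |S\setminus Z_j|\le\lambda_d|H|-\tfrac12\lambda_d|Z_j|. \]

If $j<R$, then $S\cap Z_j=\emptyset$ and we are done. Otherwise, let $Y$ be a maximal subset of $Z_1\setminus Z$ whose vertices have pairwise disjoint closed neighborhoods. Then $d|Y|\le|Z_2|$. As $S$ avoids $Z$, every vertex of $S\cap Z_j$ is within distance $j+1$ of $Y$. A ball of radius $j+1$ contains at most $2j+3$ vertices of $S$. Therefore
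\[ |S\cap Z_j|\le\frac{2j+3}{d}|Z_2|\le\frac{(2j+3)\eta^{1-j/3}}{d}|Z_j|\le\tfrac12\lambda_d|Z_j|. \]
Adding the last two displays completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:twin} and~\ref{thm:general}]
We begin with the upper bounds. Let $G$ be a bridgeless $\cF$-free graph of minimum degree at least $\delta$. Put $d=\delta$ for Theorem~\ref{thm:twin} and $d=\delta-1$ for Theorem~\ref{thm:general}, and take $R$ from Lemma~\ref{lem:local}. By~\eqref{eq:thick} and Lemma~\ref{lem:linear}, it suffices to show that $G$ is $(\lambda_d,R)$-thick. Consider a strip with $k$ edges, set of ends $S$, function $f$ and $\kappa$ skipped levels, and let $H=G[N^R[S]]$. Every vertex at distance less than $R$ from $S$ has degree at least $\delta$ in $H$.

Suppose that $\cF$ is twin-closed and $\delta\ge11$. Delete the long edges from $H$. There are at most $\kappa$ of them, and at most two at any vertex. For every edge lost by a vertex $v$ with $d_G(v,S)<R$, add a twin of a remaining neighbor of $v$, at the same level as that neighbor. The resulting graph has at most $|H|+2\kappa$ vertices. It satisfies the hypotheses of Lemma~\ref{lem:local}, with one vertex of $S$ chosen from each level. Since $\lambda_\delta\le\frac3{\delta+1}\le\frac14$, we get
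\[ k+1\le\lambda_\delta(|H|+2\kappa)\le\lambda_\delta|H|+\kappa/2, \]
as required.

For Theorem~\ref{thm:general}, list the long edges in the order of their intervals, and place them alternately in sets $M_1$ and $M_2$. Both sets are matchings. For $a\in\{1,2\}$, let $J_a$ be the set of levels in $[0,k]$ that are not skipped by an edge of $M_{3-a}$. The function $v\mapsto|\{j\in J_a: j\le f(v)\}|$ has no long edge in $H-M_a$. Apply Lemma~\ref{lem:local} to this graph, with one vertex of $S$ from each level in $J_a$. It gives $|J_a|\le\lambda_{\delta-1}|H|$. Since $|J_1|+|J_2|=2(k+1)-\kappa$, the weight of the strip is at most $\lambda_{\delta-1}|H|$.

We turn to the lower bounds, and use Lemma~\ref{lem:linear} with $d=\delta$. Let $k=D_\cF(\lfloor n/2\rfloor,\delta)$, so that $2k\ge D_\cF(n,\delta)-12\alpha-7$. It suffices to show that $\oD_\cF(n,\delta)\ge2k-1$. By enlarging $C$, we may assume that $k\ge2$ and, for Theorem~\ref{thm:general}, that $k$ exceeds the order of every member of $\cF$.

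Take a graph $H$ attaining $k$, and vertices $s,t$ at distance $k$. Contract every bridge that does not separate $s$ from $t$. This preserves $d_H(s,t)$ and the $2$-connected blocks, and the minimum degree remains at least $\delta$. Each of $s,t$ is now incident with at most one bridge, so there are edges $ss'$ and $tt'$ that are not bridges. Take two disjoint copies $H_1,H_2$ of $H$, and let $G$ be obtained by adding the edges $s_1s_2'$ and $t_1t_2'$. Every bridge of $H$ separates $\{s,s'\}$ from $\{t,t'\}$, so $G$ is bridgeless.

The graph $G$ is $\cF$-free. In the twin-closed case, this holds because $G$ is a subgraph of the graph obtained from $H$ by adding a twin of every vertex. In the finite case, a $2$-connected subgraph that is not contained in $H_1$ or $H_2$ contains an $s_1$--$t_1$ path in $H_1$, and so it is too large to belong to $\cF$. A strong orientation of $G$ directs the two new edges in opposite ways between $H_1$ and $H_2$. A directed path from the head of $t_1t_2'$ to its tail must use $s_1s_2'$, so it has length at least $k+1+(k-2)=2k-1$.
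\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Since $M(2,g)=g$, the case $\delta=2$ is trivial. Let $\delta\ge3$, $M=M(\delta,g)$, $r=\lfloor\frac{g-1}2\rfloor$ and $p=g-2r\in\{1,2\}$. By~\eqref{eq:thick}, it suffices to show that $G$ is $(g/M,r)$-thick. Consider a strip $e_1,\dots,e_k$ with set of ends $S$ and $\kappa$ skipped levels.

For each $j$, take as a \textit{center} the end of $e_j$ of level $j$ if $p=1$, and the whole edge $e_j$ if $p=2$. Grow a tree $T_j\subseteq G$ of depth $r$ from this center, in which all vertices of depth less than $r$ have degree exactly $\delta$. The girth condition makes this possible, and $|T_j|=M$. Let $T_j'$ be the component containing the center after the long edges are deleted from $T_j$. Levels change by at most one along the edges of $T_j'$. So a given vertex has depth at most $i$ in at most $2i+p$ of the trees $T_j'$. In particular,
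\[ \sum_{j=1}^k|T_j'|\le g\,|N^r[S]|. \]

Charge each vertex of $T_j-T_j'$ to the first long edge on its path from the center. It is enough to show that the total charge is at most $\kappa M/2$, for then $kM\le g|N^r[S]|+\kappa M/2$. Suppose that the charged edge is traversed from $x$ to $y$, and that the vertex lies $i$ generations below $y$. There are $(\delta-1)^i$ such vertices in $T_j$, and $x$ has depth at most $r-1-i$ in $T_j'$. Counting both directions, each long edge receives a charge of at most
\[ 2\sum_{i=0}^{r-1}(\delta-1)^i\bigl(2(r-1-i)+p\bigr)=\frac{2(M-g)}{\delta-2}. \]
This is at most $M/2$ exactly when $(6-\delta)M\le4g$. The latter holds if $\delta\ge6$, if $g=3$, and if $g=4$ and $\delta\ge4$. As there are at most $\kappa$ long edges, these cases are done.

In the remaining case, $g=4$, $\delta=3$ and $M/2=3$. A long edge $xy$ is charged at most once for each $e_j$ containing $x$ and at most once for each $e_j$ containing $y$. So its charge is at most $4$, which suffices if it skips two or more levels. Suppose that it skips only level $j$, with $x$ as its lower end. Then $e_j$ and $e_{j+1}$ share their end of level $j$. Since $G$ has no triangle, we cannot have both $x\in e_j$ and $y\in e_{j+1}$. So the charge is at most $3$, which completes the proof.
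\end{proof}

\end{document}
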